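\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\divv}{div}

\title{A flow tangent to the Ricci flow across singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The flow of Gigli and Mantegazza assigns to an $\RCD(K,\infty)$ space a family of distances $d_t$. For compact manifolds with rough metrics, Bandara, Lakzian and Munn showed that $d_t$ is induced by a metric tensor between so-called admissible points. We prove that $d_t$ is induced by a metric tensor between all points of every $\RCD(K,\infty)$ space, and that any set of measure zero may be ignored in computing it.

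Where a rough metric is of class $C^{k,\alpha}$, we show without any curvature assumption that the evolved metric is of class $C^{k+2,\alpha}$ in its harmonic coordinates. This gain is optimal. Finally, we show that the flow is not continuous under measured Gromov--Hausdorff convergence, even among smooth metrics on one closed manifold with bounded diameter and a uniform lower Ricci bound.
\end{abstract}

\maketitle
\tableofcontents

\parindent0cm
\setlength{\parskip}{0.6\baselineskip}

\section{Introduction}

The curvature-dimension condition of Lott--Villani \cite{LV} and Sturm \cite{St} gives a meaning to lower Ricci bounds on metric measure spaces. Its Riemannian version, the $\RCD(K,\infty)$ condition of Ambrosio, Gigli and Savar\'e \cite{AGS2}, provides a space $(X,d,m)$ with a heat kernel $p_t$. The measures $\nu_{t,x}=p_t(x,\cdot)m$ depend on $x$ in a Lipschitz way for the Wasserstein distance $W_2$.

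In \cite{GM}, Gigli and Mantegazza use this to deform the distance. For a curve $\gamma$ that is absolutely continuous with respect to $d$, let $\ell_t(\gamma)$ be the $W_2$-length of $s\mapsto\nu_{t,\gamma_s}$. They define $d_t(x,y)$ to be the infimum of $\ell_t(\gamma)$ over such curves from $x$ to $y$. On a closed manifold with a smooth metric $g$, this distance is Riemannian. Its tensor is found by solving the \emph{continuity equation}
\begin{equation}\tag{CE}\label{CE}
-\divv\big(p_t(x,\cdot)\nabla\varphi_{t,x,v}\big)=\big(\mathrm{d}_xp_t(x,\cdot)\big)(v)
\end{equation}
for each tangent vector $v$ at $x$, and setting
\begin{equation}\tag{GM}\label{GM}
g_t(u,v)=\int\langle\nabla\varphi_{t,x,u},\nabla\varphi_{t,x,v}\rangle\,d\nu_{t,x}.
\end{equation}
They prove that $g_t$ is tangent to the Ricci flow at $t=0$ in a weak sense. The second order term has recently been computed by Gang \cite{Gang}. For singular initial data, they ask whether the evolved space is in any sense smoother than the original one.

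Bandara, Lakzian and Munn \cite{BLM} carried the tensor description over to singular spaces. Their main theorem concerns a compact manifold $M$ with a rough metric that satisfies $\RCD(K,N)$ and is of class $C^k$ off a closed set $\cS$. It asserts that $g_t$ is of class $C^{k-1,1}$ on $M\setminus\cS$, and that it induces $d_t(x,y)$ when $x$ and $y$ are \emph{admissible}. This means that each curve between them can be replaced, with no increase of $\ell_t$, by one that spends zero time in $\cS$. Admissibility is a hypothesis on the unknown distance $d_t$, and it is left undecided in \cite{BLM} even for the surface of a box.

Later, Bandara \cite{B} proved that $g_t$ is continuous where the heat kernel is $C^1$, and Erbar and Juillet \cite{EJ} showed that conical singularities can persist. The difficulty of recovering a distance from a tensor known only almost everywhere is also pointed out by Ambrosio, Honda, Portegies and Tewodrose \cite{AHPT} for the heat kernel embedding into $L^2$.

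Our main theorem removes the admissibility hypothesis. It also needs no manifold structure, no smooth region, no compactness and no bound on the dimension. It is proved in \S\ref{Sec:Tan} and \S\ref{Sec:Dist}.

\begin{theorem}\label{Thm:Main}
Let $(X,d,m)$ be an $\RCD(K,\infty)$ space, and let $T_xX$, $x\in X$, be the Hilbert spaces of Definition \ref{Def:T}. Every absolutely continuous curve $\gamma$ has, for almost every $s$, a velocity $\gamma_s'\in T_{\gamma_s}X$ whose norm is its metric speed. For each $t>0$ the following hold.
\begin{enumerate}[(i)]
\item For every $x\in X$ and $v\in T_xX$, equation \eqref{CE} has a unique weak solution, and \eqref{GM} defines a positive definite form on $T_xX$ with $g_t(v,v)\le e^{-2Kt}|v|^2$.
\item For every absolutely continuous curve $\gamma$, the $W_2$-speed of $s\mapsto\nu_{t,\gamma_s}$ equals $g_t(\gamma_s',\gamma_s')^{1/2}$ for almost every $s$.
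\item For every Borel set $\cS$ with $m(\cS)=0$ and all $x,y\in X$,
\begin{equation}\label{Eq:Dist}
d_t(x,y)=\inf_\gamma\int_0^1 g_t(\gamma_s',\gamma_s')^{1/2}\,ds,
\end{equation}
where $\gamma$ ranges over the absolutely continuous curves from $x$ to $y$ with $\gamma_s\notin\cS$ for almost every $s$.
\end{enumerate}
\end{theorem}

Part (iii) says that a null set never offers a shortcut. To prove it, we spread a given curve by the heat flow for a short time. This produces a random curve that spends zero time in $\cS$. Lower semicontinuity of length gives the wrong inequality here, so we need the velocities of the random curve to converge strongly. They do, because the heat flow almost does not increase kinetic energy, and because \emph{every} point is a Lebesgue point, relative to the heat kernel, for the gradients of heat-regularised functions.

We also determine the regularity of the flow. On a region where a rough metric is H\"older continuous, the flow gains exactly two derivatives. This answers the question of Gigli and Mantegazza for such regions. One derivative comes from harmonic coordinates for $g$, and the other from the Gauss equation of the heat kernel embedding.

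In view of Theorem \ref{Thm:Main}, one might hope that curves of infinite $d$-length offer no shortcut either, and that $d_t$ depends continuously on the initial space. We show that both statements are false. These results are stated precisely in \S\ref{Sec:Res}.

\section{Singular spaces and their heat flows}

\subsection{$\RCD(K,\infty)$ spaces}

Throughout, $(X,d)$ is a complete separable metric space with more than one point, and $m$ is a Borel measure of full support that is finite on bounded sets. We write $\Lip_b$ for the bounded Lipschitz functions, $|\nabla f|$ for the minimal weak upper gradient, and
$$\lip f(x)=\lim_{r\to0}\Lip\big(f|_{B_r(x)}\big)$$
for the \emph{asymptotic} Lipschitz constant. The latter is a seminorm in $f$, is upper semicontinuous in $x$, and dominates $|\nabla f|$ almost everywhere. Our Laplacians are non-positive.

The space is $\RCD(K,\infty)$ if $W^{1,2}(X)$ is a Hilbert space and any two probability measures of finite entropy and finite second moment are joined by a $W_2$-geodesic along which the entropy is $K$-convex. Then $X$ is a length space and $f\mapsto|\nabla f|^2$ obeys the parallelogram law almost everywhere. The heat semigroup is symmetric and Markov, and we always use its pointwise version $P_th(x)=\int h\,d\nu_{t,x}$. We need the following facts, in which the constants may also depend on $K$.

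\begin{enumerate}[(H1)]
\item The measure $\nu_{t,x}$ has finite entropy and finite second moment. Moreover, $W_2(\nu_{t,x},\delta_x)\to0$ as $t\to0$, and $W_2(\nu_{t,x},\nu_{t,y})\le e^{-Kt}d(x,y)$.
\item If $h\in L^\infty$, then $P_th\in\Lip_b$ and $(\lip P_th)^2\le C_tP_t(h^2)$.
\item If $f\in\Lip_b$, then $\lip P_tf\le e^{-Kt}P_t|\nabla f|$ and $P_t(f^2)-(P_tf)^2\le C_tP_t(|\nabla f|^2)$.
\item If $h\ge0$ and $1<a<\infty$, then $P_th(x)^a\le P_t(h^a)(y)\exp(C_{t,a}d(x,y)^2)$.
\end{enumerate}

See \cite{AGS2,AGMR} for (H1), \cite{AGS3,Sa} for (H2) and (H3), and \cite{Li} for Wang's Harnack inequality (H4). The gradient bounds are often stated almost everywhere. They hold at every point in the form above because their right hand sides are continuous, and a continuous bound for $|\nabla f|$ is a bound for $\lip f$ \cite[\S3]{AGS3}.

Estimates of the following kind are known; compare \cite{Tam,GMS}. We include a proof.

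\begin{lemma}\label{Lem:HK}
Let $B\subset X$ be a ball and $t>0$.
\begin{enumerate}[(i)]
\item For $1\le a<\infty$, the functions $p_t(x,\cdot)$, $x\in B$, are bounded in $L^a(m)$.
\item On $B\times B$ the kernel $p_t$ is Lipschitz and lies between two positive constants.
\item A bounded subset of $W^{1,2}(X)$ whose members vanish outside $B$ is totally bounded in $L^2(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating (H4) over $y\in B$ gives $\sup_B|P_th|\le C\|h\|_a$ for $1<a<\infty$. Then (i) follows by duality.

We use the symmetric version $p_t(x,z)=\int p_{t/2}(x,\cdot)p_{t/2}(z,\cdot)\,dm$, which is bounded on $B\times B$ by (i). By (H2) and the first estimate, applied on a larger ball, $P_{t/2}h$ is $C\|h\|_4$-Lipschitz on $B$. Taking for $h$ the truncations of $p_{t/2}(z,\cdot)$ shows that $p_t$ is Lipschitz on $B\times B$.

For the lower bound, enlarge $B$ so that $\nu_{t/2,x_0}(B)>0$ at its centre $x_0$. By (H4), there is $c>0$ with $\nu_{t/2,z}(B)\ge2c$ for all $z\in B$. The set $\{p_{t/2}(z,\cdot)\ge c/m(B)\}$ therefore has $\nu_{t/2,z}$-measure at least $c$. So $h=\min\{1,p_{t/2}(z,\cdot)\}$ satisfies $P_{t/2}h(z)\ge c'>0$, and (H4) gives $p_t(x,z)\ge P_{t/2}(h^2)(x)\ge c''>0$ for $x\in B$.

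For (iii), the spectral theorem gives $\|h-1_BP_\tau h\|_2\le\sqrt\tau\,\|\nabla h\|_2$ when $h$ vanishes outside $B$. The operator $1_BP_\tau1_B$ is Hilbert--Schmidt by (ii), and $\tau>0$ is arbitrary.
\end{proof}

\subsection{Rough metrics}\label{Sec:Rough}

Let $M$ be a closed connected smooth manifold. A \emph{rough metric} is a measurable symmetric tensor $g$ with $C^{-1}h\le g\le Ch$ almost everywhere, for some smooth metric $h$ and some $C\ge1$. It has a volume measure $\mu_g$, a Laplacian $\Delta$, and a heat kernel that is continuous and strictly positive; see \cite{SC,BB}. Consequently there is an orthonormal basis of continuous eigenfunctions $\psi_i$, with $\Delta\psi_i=-\lambda_i\psi_i$, such that for every $t>0$
\begin{equation}\label{Eq:Spec}
p_t(x,y)=\sum_ie^{-\lambda_it}\psi_i(x)\psi_i(y),\qquad\sum_ie^{-\lambda_it}<\infty,\qquad\|\psi_i\|_\infty\le C_te^{\lambda_it}.
\end{equation}

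All H\"older classes are local, and $0<\alpha<1$. If $g$ is $C^{k,\alpha}$ on an open set, with $k\ge0$, then this set is covered by \emph{$g$-harmonic charts}, that is, $C^1$ charts with harmonic components. These charts are of class $C^{k+1,\alpha}$, so $g$ is still $C^{k,\alpha}$ in them. See \cite{DK}, and \cite{Tay} for $k=0$.

We say that $(M,g)$ is an $\RCD(K,\infty)$ space if $(M,d_g,\mu_g)$ is one, for a distance $d_g$ that induces the topology of $M$, whose Sobolev space is $W^{1,2}(M)$, and for which $|\nabla f|=|\mathrm df|_g$. This compatibility is implicit in \cite{BLM}, where the heat kernels of $g$ and of $d_g$ are identified. By the Sobolev-to-Lipschitz property \cite{AGS2}, $d_g$ is then bi-Lipschitz equivalent to the distance of a smooth metric.

\section{Main results and applications}\label{Sec:Res}

\subsection{Regularity of the flow}

The next theorem involves no curvature bound, and no hypothesis beyond roughness outside the set $U$. It is proved in \S\ref{Sec:Reg}, together with the proposition that follows it.

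\begin{theorem}\label{Thm:Reg}
Let $g$ be a rough metric on $M$ that is $C^{k,\alpha}$ on an open set $U$, where $k\ge0$ and $0<\alpha<1$. For every $t>0$, equations \eqref{CE} and \eqref{GM} define a Riemannian metric $g_t$ on $U$. It is of class
\begin{enumerate}[(i)]
\item $C^{k,\alpha}$ in the smooth charts of $M$,
\item $C^{k+1,\alpha}$ in $g$-harmonic charts, and
\item $C^{k+2,\alpha}$ in $g_t$-harmonic charts.
\end{enumerate}
\end{theorem}

Thus a metric that is merely H\"older continuous acquires a H\"older continuous curvature tensor. If $g$ is $C^k$ with $k\ge1$, as in \cite{BLM}, then $g_t$ is $C^{k+1,\alpha}$ in its harmonic charts for every $\alpha<1$.

A change of charts is needed to see any gain. On a flat square torus $g_t$ is a multiple of $g$ by symmetry, and this remains so after pulling back by a $C^{k+1,\alpha}$ diffeomorphism.

\begin{proposition}\label{Prop:Sharp}
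Let $M$ be the two-dimensional torus.
\begin{enumerate}[(i)]
\item Given $k\ge0$, $0<\alpha<1$ and $t>0$, there is a $C^{k,\alpha}$ metric on $M$ such that $g_t$ is not locally isometric to a $C^{k+2,\beta}$ metric for any $\beta\in(\alpha,1]$.
\item Given $k\ge1$, there is a $C^k$ metric on $M$ such that, for every $t>0$, the metric $g_t$ is not $C^{k-1,1}$ in the smooth charts of $M$.
\end{enumerate}
\end{proposition}

For $k\ge2$ the metric in (ii) has bounded curvature, so it satisfies $\RCD(K,2)$ for some $K$. Hence the class $C^{k-1,1}$ asserted in \cite[Theorem 1.1]{BLM} can fail in the given atlas; the argument there applies Schauder theory with H\"older exponent zero. By Theorem \ref{Thm:Reg}, the assertion is correct in harmonic charts.

\subsection{Applications to geometrically singular spaces}

In \S\ref{Sec:Ident} we identify $T_xX$ with the usual tangent space for rough metrics. This gives the following.

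\begin{corollary}\label{Cor:Rough}
Let $g$ be a rough metric such that $(M,g)$ is an $\RCD(K,\infty)$ space, and let $t>0$.
\begin{enumerate}[(i)]
\item On a Borel set $M_0$ of full measure, $g_t$ is a measurable Riemannian metric. Formula \eqref{Eq:Dist} holds with ordinary velocities for all $x,y\in M$ and every Borel null set $\cS\supset M\setminus M_0$.
\item If $g$ is $C^{k,\alpha}$ off a closed set $\cS$, then on $M\setminus\cS$ this is the metric of Theorem \ref{Thm:Reg}. If moreover $\mu_g(\cS)=0$, then its restriction to $M\setminus\cS$ induces $d_t$, through \eqref{Eq:Dist}, between all points of $M$.
\end{enumerate}
\end{corollary}

In particular, this applies to the box of \cite[\S3.2]{BLM}.

\begin{corollary}
On the boundary of a Euclidean cube, $d_t$ is induced between all pairs of points by the smooth metric $g_t$ on the open faces.
\end{corollary}

\subsection{Dependence on the initial space}

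Gigli and Mantegazza prove a weak continuity property of their construction under measured Gromov--Hausdorff convergence \cite[\S5]{GM}. Continuity of the spaces $(X,d_t)$ in the ordinary sense fails. To state this fully, let $\hat d_t\le d_t$ be the variant of Erbar and Juillet \cite{EJ}, in which $\ell_t$ is minimised over all continuous curves. The two distances agree on smooth closed manifolds.

\begin{theorem}\label{Thm:Disc}
There are a closed manifold $M$ and smooth metrics $g^j$, $\bar g^j$ on it, with uniformly bounded diameters and Ricci curvatures uniformly bounded below, with the following properties.
\begin{enumerate}[(i)]
\item With normalised volumes, both sequences converge in the measured Gromov--Hausdorff sense to the same space $(X,d,m)$.
\item For every $t>0$, the two sequences of evolved spaces are Gromov--Hausdorff precompact. Every limit point of $(M,g^j_t)$ has Hausdorff dimension at least $6$, and every limit point of $(M,\bar g^j_t)$ has Hausdorff dimension at most $5$.
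\item On $X$ we have $\hat d_t\neq d_t$ for every $t>0$.
\end{enumerate}
\end{theorem}

So no extension of the smooth flow to Ricci limit spaces is continuous. By (iii), curves of infinite $d$-length can be true shortcuts, in contrast with Theorem \ref{Thm:Main}(iii). The examples are built in \S\ref{Sec:Disc}. They collapse, and we do not know whether the same can happen without collapse.

\section{Tangent spaces and the continuity equation}\label{Sec:Tan}

In this section and the next, $(X,d,m)$ is an $\RCD(K,\infty)$ space.

\subsection{A tangent space at every point}

The usual calculus defines vector fields up to sets of measure zero \cite{Gi} or of capacity zero \cite{DGP}. A single curve may lie in such a set, so we need a pointwise notion. We use the vector space
$$\cA=\bigcup_{t>0}P_t(L^\infty)\subset\Lip_b.$$
The following lemma is a dimension-free form of a fact known for harmonic functions in finite dimensions; see for instance \cite{BNS}.

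\begin{lemma}\label{Lem:Leb}
For all $f\in\cA$ and $x\in X$, as $\eps\to0$,
$$\lip(P_\eps f-f)(x)\to0\qquad\text{and}\qquad\int\big||\nabla f|^2-\lip f(x)^2\big|\,d\nu_{\eps,x}\to0.$$
\end{lemma}

\begin{proof}
Write $f=P_\tau h$ with $h\in\Lip_b$. Then $P_\eps h\to h$ pointwise and boundedly, so (H2) gives the first claim.

Put $u=|\nabla f|^2-\lip f(x)^2$. By (H3), $\lip P_\eps f(x)^2\le e^{-2K\eps}P_\eps(|\nabla f|^2)(x)$. With the first claim, this gives $\liminf\int u\,d\nu_{\eps,x}\ge0$. Since $\lip f$ is bounded and upper semicontinuous and dominates $|\nabla f|$, we also have $\int u^+\,d\nu_{\eps,x}\to0$. Now use $|u|=2u^+-u$.
\end{proof}

Thus $\lip f(x)^2=\lim_{\eps\to0}P_\eps(|\nabla f|^2)(x)$ for $f\in\cA$. It follows that $\lip f=|\nabla f|$ almost everywhere, and that the seminorm $f\mapsto\lip f(x)$ obeys the parallelogram law on $\cA$ for every $x$.

\begin{definition}\label{Def:T}
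The tangent space $T_xX$ is the Hilbert space of linear maps $\xi:\cA\to\R$ such that $|\xi(f)|\le C\lip f(x)$ for some $C$ and all $f\in\cA$. The norm $|\xi|$ is the least such $C$.
\end{definition}

This space may be trivial at a singular point. Each $f\in\cA$ has a gradient $\nabla f(x)\in T_xX$, defined by $\langle\nabla f(x),\xi\rangle=\xi(f)$. Its norm is $\lip f(x)$, and such gradients are dense in $T_xX$. For $f,h\in\cA$, the function $\langle\nabla f,\nabla h\rangle$ is now defined everywhere. Polarising Lemma \ref{Lem:Leb}, we obtain
\begin{equation}\label{Eq:Leb}
\lim_{\eps\to0}\int\big|\langle\nabla f,\nabla h\rangle-\langle\nabla f,\nabla h\rangle(x)\big|\,d\nu_{\eps,x}=0\qquad\text{for every }x\in X.
\end{equation}

For $f\in\Lip_b$, put $\|f\|_{t,x}^2=\int|\nabla f|^2\,d\nu_{t,x}$. Since $X$ is separable, there is a countable set $\mathcal D\subset\Lip_b$ that is dense in $L^2(\nu)$ for every finite Borel measure $\nu$. Let
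$$\cA_0=\{P_\tau h: h\in\mathcal D,\ \tau>0\text{ rational}\}.$$
This countable set is dense in $\cA$ for each of the seminorms $\lip(\cdot)(x)$ and $\|\cdot\|_{t,x}$. To see this, write $f=P_\tau h$ with $\tau$ rational, approximate $h$ in $L^2(\nu_{\tau,x}+\nu_{\tau+t,x})$, and apply (H2).

\begin{proposition}\label{Prop:Vel}
Let $\gamma$ be absolutely continuous. For almost every $s$, the derivative $\gamma_s'(f)=\frac{d}{ds}f(\gamma_s)$ exists for all $f\in\cA$ simultaneously. It defines a vector $\gamma_s'\in T_{\gamma_s}X$ whose norm is the metric speed $|\dot\gamma_s|$.
\end{proposition}

\begin{proof}
For almost every $s$, the metric speed exists and $f\circ\gamma$ is differentiable at $s$ for all $f\in\cA_0$. At such $s$, every $f\in\cA$ satisfies
$$\limsup_{r\to0}\frac{|f(\gamma_{s+r})-f(\gamma_s)|}{|r|}\le\lip f(\gamma_s)\,|\dot\gamma_s|.$$
By density, the derivative exists for all $f\in\cA$, and $|\gamma_s'|\le|\dot\gamma_s|$. The formula $|\gamma_s'|^2=\sup_{f\in\cA_0}(2\gamma_s'(f)-\lip f(\gamma_s)^2)$ shows that $|\gamma_s'|$ is a Borel function of $(s,\gamma)$.

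For $a<b$, let $h=\min\{d(\gamma_a,\cdot),d(\gamma_a,\gamma_b)\}$. By (H3),
$$P_\eps h(\gamma_b)-P_\eps h(\gamma_a)\le e^{-K\eps}\int_a^b|\gamma_s'|\,ds.$$
As $\eps\to0$, the left hand side tends to $d(\gamma_a,\gamma_b)$. Hence $|\dot\gamma_s|\le|\gamma_s'|$ almost everywhere.
\end{proof}

\subsection{The evolving tensor}

Let $H_{t,x}$ be the Hilbert space obtained by completing $\Lip_b$ in the seminorm $\|\cdot\|_{t,x}$. A \emph{weak solution} of \eqref{CE} for $\xi\in T_xX$ is an element $\varphi\in H_{t,x}$ such that
$$\int\langle\nabla\varphi,\nabla f\rangle\,d\nu_{t,x}=\xi(P_tf)\qquad\text{for all }f\in\Lip_b.$$
Here, and in \eqref{GM}, the integral denotes the inner product of $H_{t,x}$.

\begin{proof}[Proof of Theorem \ref{Thm:Main}(i)]
By (H3), $|\xi(P_tf)|\le e^{-Kt}|\xi|\,\|f\|_{t,x}$. The Riesz theorem gives a unique weak solution, linear in $\xi$, and the stated bound on $g_t$.

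Suppose that $g_t(\xi,\xi)=0$, and let $0<\tau<t$. By (H2), there is $z\in L^2(\nu_{\tau,x})$ such that $\xi(P_\tau h)=\int h\eta\,dm$ for all $h\in L^\infty$, where $\eta=z\,p_\tau(x,\cdot)\in L^1(m)$. By H\"older's inequality and Lemma \ref{Lem:HK}(i),
$$\int|\eta|^{4/3}\,dm\le\Big(\int z^2\,d\nu_{\tau,x}\Big)^{2/3}\Big(\int p_\tau(x,\cdot)^2\,dm\Big)^{1/3}<\infty.$$
For $f\in\Lip_b$ we have $\int fP_{t-\tau}\eta\,dm=\xi(P_tf)=0$, so $P_{t-\tau}\eta=0$. A symmetric Markov semigroup is analytic on $L^{4/3}$ \cite[Chapter III]{Stein}, and hence injective there. Thus $\eta=0$. Every element of $\cA$ has the form $P_\tau h$ with $\tau<t$, so $\xi=0$.
\end{proof}

We write $|\xi|_t=g_t(\xi,\xi)^{1/2}$. As in \cite{GM}, there are variational formulas
\begin{equation}\label{Eq:Var}
|\xi|_t=\sup_{\|f\|_{t,x}\le1}\xi(P_tf),\qquad|\xi|_t^2=\sup_f\big(2\xi(P_tf)-\|f\|_{t,x}^2\big),
\end{equation}
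with $f\in\Lip_b$. In the second one it suffices to take $f\in\cA_0$. Indeed, $\xi(P_tP_\eps f)\to\xi(P_tf)$ by Lemma \ref{Lem:Leb}, while
$$\|P_\eps f\|_{t,x}^2\le e^{-2K\eps}P_\eps P_t(|\nabla f|^2)(x)\to\|f\|_{t,x}^2.$$
So we may take $f\in\cA$, and then $f\in\cA_0$ by density. In particular, $|\gamma_s'|_t$ is a Borel function of $(s,\gamma)$.

\subsection{Speed in Wasserstein space}

The upper bound below adapts the duality argument of Kuwada \cite{Ku}.

\begin{proof}[Proof of Theorem \ref{Thm:Main}(ii)]
Using $s$ plus arclength as a new parameter, we may assume that $\gamma$ is Lipschitz on $[0,1]$. Put $\nu_s=\nu_{t,\gamma_s}$, and let $|\dot\nu_s|$ be its $W_2$-speed.

Let $f\in\cA_0$. Put $D(y,z)=|f(y)-f(z)|/d(y,z)$ for $y\ne z$, and $D(y,y)=\lip f(y)$. This function is bounded and upper semicontinuous. If $\pi_r$ is an optimal coupling of $\nu_s$ and $\nu_{s+r}$, then
$$|P_tf(\gamma_{s+r})-P_tf(\gamma_s)|\le W_2(\nu_s,\nu_{s+r})\Big(\int D^2\,d\pi_r\Big)^{1/2}.$$
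As $r\to0$, the couplings converge weakly to the diagonal coupling of $\nu_s$. Hence $|\gamma_s'(P_tf)|\le|\dot\nu_s|\,\|f\|_{t,\gamma_s}$ whenever $\gamma_s'$ and $|\dot\nu_s|$ exist. By \eqref{Eq:Var}, $|\gamma_s'|_t\le|\dot\nu_s|$ almost everywhere.

For the converse, let $f\in\Lip_b$, $Q_0f=f$ and $Q_sf(y)=\inf_z\big(f(z)+d(y,z)^2/2s\big)$. The function $(s,y)\mapsto Q_sf(y)$ is bounded and Lipschitz. For each $s>0$, its right derivative in $s$ exists everywhere and is at most $-\frac12|\nabla Q_sf|^2$ almost everywhere \cite[\S3]{AGS1}. The function $F(s)=P_tQ_sf(\gamma_s)$ is Lipschitz. By (H2), $P_t(Q_{s+r}f-Q_sf)$ has Lipschitz constant $O(r)$. Therefore
$$F(s+r)-F(s)=P_tQ_sf(\gamma_{s+r})-P_tQ_sf(\gamma_s)+P_t(Q_{s+r}f-Q_sf)(\gamma_s)+O(r^2).$$
Divide by $r$ and let $r\downarrow0$. By Proposition \ref{Prop:Vel} and \eqref{Eq:Var}, for almost every $s$,
$$F'(s)\le\gamma_s'(P_tQ_sf)-\tfrac12\|Q_sf\|_{t,\gamma_s}^2\le\tfrac12|\gamma_s'|_t^2.$$
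By Kantorovich duality, the supremum of $F(1)-F(0)$ over $f$ is $\frac12W_2(\nu_0,\nu_1)^2$. Applying this to subintervals gives $W_2(\nu_a,\nu_b)^2\le(b-a)\int_a^b|\gamma_s'|_t^2\,ds$. Hence $|\dot\nu_s|\le|\gamma_s'|_t$ almost everywhere.
\end{proof}

\section{The induced distance and singular sets}\label{Sec:Dist}

\subsection{Comparing the tensor at nearby points}

The first lemma shows that, up to a small error, finitely many functions control $|\cdot|_t$ near a given point.

\begin{lemma}\label{Lem:Finite}
Let $x\in X$ and $t,\eta>0$. There are a neighbourhood $U$ of $x$ and $f_1,\dots,f_l\in\cA$ such that, for all $y\in U$, $\zeta\in T_yX$ and $\xi\in T_xX$,
$$|\zeta|_t\le(1+\eta)|\xi|_t+\eta|\zeta|+\sum_{i=1}^l|\zeta(f_i)-\xi(f_i)|.$$
\end{lemma}

\begin{proof}
For $y\in B_1(x)$, let $\mathcal K_y$ consist of all $f\in\Lip_b$ with $\|f\|_{t,y}\le1$ and $P_tf(y)=0$. Tangent vectors annihilate constants, so $|\zeta|_t=\sup_{f\in\mathcal K_y}\zeta(P_tf)$. By (H3), $\int f^2\,d\nu_{t,y}\le C_t$ on $\mathcal K_y$.

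Let $R\ge1$, and let $\chi:X\to[0,1]$ be $R^{-1}$-Lipschitz, equal to $1$ on $B_R(x)$ and to $0$ outside $B=B_{2R}(x)$. For $f\in\mathcal K_y$, the Leibniz rule, (H3) and the Cauchy--Schwarz inequality give
\begin{align*}
\|\chi f\|_{t,y}&\le1+\sqrt{C_t}/R,\\
\lip P_t\big((1-\chi)f\big)(y)&\le e^{-Kt}\big(1+\sqrt{C_t}\big)\,\nu_{t,y}\big(X\setminus B_R(x)\big)^{1/2}.
\end{align*}
The second moments of $\nu_{t,y}$ are bounded for $y\in B_1(x)$. We can therefore fix $R$ so that the two right hand sides are at most $1+\eta/2$ and $\eta/2$. By Lemma \ref{Lem:HK}(ii), $p_t(x,\cdot)/p_t(y,\cdot)\to1$ uniformly on $B_{3R}(x)$ as $y\to x$. So there is a neighbourhood $U\subset B_1(x)$ of $x$ such that $\|h\|_{t,x}\le1+\eta$ for all $h$ in
$$\mathcal F=\{\chi f: f\in\mathcal K_y,\ y\in U\}.$$

By the lower bound on $p_t$, the family $\mathcal F$ is bounded in $W^{1,2}(X)$. It is thus totally bounded in $L^2(m)$, by Lemma \ref{Lem:HK}(iii). By (H2) and the upper bound on $p_t$, we have $\lip P_th\le C\|h\|_2$ on $U$ for bounded $h$ vanishing outside $B$. Hence there are $h_1,\dots,h_l\in\mathcal F$ such that each $h\in\mathcal F$ satisfies $\lip P_t(h-h_i)\le\eta/2$ on $U$ for some $i$.

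Put $f_i=P_th_i$. For $y\in U$ and $f\in\mathcal K_y$, we obtain $\zeta(P_tf)\le\eta|\zeta|+\zeta(f_i)$ for some $i$. Since $\xi(f_i)\le(1+\eta)|\xi|_t$, the lemma follows.
\end{proof}

\subsection{Spreading a curve by the heat flow}

We use the superposition theorem of Lisini \cite{Lis}. It states that a Lipschitz curve $(\nu_s)$ for $W_2$ is the family of marginals of a probability measure $\pi$ on absolutely continuous curves $\sigma$, with $\int|\dot\sigma_s|^2\,d\pi=|\dot\nu_s|^2$ for almost every $s$.

Fix a Lipschitz curve $\gamma:[0,1]\to X$. From now on, $\eps$ runs through a fixed sequence tending to $0$.

\begin{lemma}\label{Lem:Plan}
There are probability measures $\pi_\eps$ on the absolutely continuous curves $\sigma:[-1,2]\to X$ from $\gamma_0$ to $\gamma_1$ such that:
\begin{enumerate}[(i)]
\item the law of $\sigma_s$ is absolutely continuous with respect to $m$ for $-1<s<2$, and equals $\nu_{\eps,\gamma_s}$ for $0\le s\le1$;
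\item $\int|\sigma_s'|^2\,d\pi_\eps\le e^{-2K\eps}|\gamma_s'|^2$ for almost every $s\in[0,1]$;
\item the mean $d$-length of $\sigma$ on $[-1,0]\cup[1,2]$ tends to $0$ with $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x=\gamma_0$ and $w=W_2(\nu_{\eps,x},\delta_x)>0$. Choose $\eps=\tau_0>\tau_1>\cdots$ with $W_2(\nu_{\tau_i,x},\delta_x)\le2^{-i}w$. Join $\nu_{\tau_{i+1},x}$ to $\nu_{\tau_i,x}$, in time $2^{-i-1}$, by a geodesic of measures with finite entropy. This gives a $4w$-Lipschitz curve on $[-1,0]$ from $\delta_x$ to $\nu_{\eps,x}$. Continue it by $s\mapsto\nu_{\eps,\gamma_s}$ on $[0,1]$, and on $[1,2]$ by the reversed construction at $\gamma_1$. Now apply Lisini's theorem, (H1) and Proposition \ref{Prop:Vel}.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{Lem:Strong}
For almost every $s\in[0,1]$, all $h\in\cA$ satisfy
$$\lim_{\eps\to0}\int|\sigma_s'(h)-\gamma_s'(h)|\,d\pi_\eps(\sigma)=0.$$
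\end{lemma}

\begin{proof}
We have $\int f(\sigma_s)\,d\pi_\eps=P_\eps f(\gamma_s)$. By Fubini's theorem, almost every $s$ has the following properties for all $\eps$ in our sequence. The vector $\gamma_s'$ exists, the vector $\sigma_s'$ exists for $\pi_\eps$-almost every $\sigma$, Lemma \ref{Lem:Plan}(ii) holds, and
$$\int\sigma_s'(f)\,d\pi_\eps=\gamma_s'(P_\eps f)\qquad\text{for all }f\in\cA_0.$$
Fix such an $s$, and put $x=\gamma_s$ and $\xi=\gamma_s'$. For $f\in\cA_0$, expanding the square gives
$$\int|\sigma_s'-\nabla f(\sigma_s)|^2\,d\pi_\eps\le e^{-2K\eps}|\xi|^2-2\xi(P_\eps f)+P_\eps(|\nabla f|^2)(x).$$
By Lemma \ref{Lem:Leb}, the right hand side tends to $|\xi-\nabla f(x)|^2$. Moreover,
\begin{multline*}
|\sigma_s'(h)-\xi(h)|\le\Lip(h)\,|\sigma_s'-\nabla f(\sigma_s)|\\
+\big|\langle\nabla f,\nabla h\rangle(\sigma_s)-\langle\nabla f,\nabla h\rangle(x)\big|+\Lip(h)\,|\nabla f(x)-\xi|.
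\end{multline*}
The integral of the middle term tends to $0$ by \eqref{Eq:Leb}. Hence
$$\limsup_{\eps\to0}\int|\sigma_s'(h)-\xi(h)|\,d\pi_\eps\le2\Lip(h)\,|\xi-\nabla f(x)|.$$
The vectors $\nabla f(x)$, $f\in\cA_0$, are dense in $T_xX$, so the limit is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}(iii)]
By part (ii), $\ell_t(\sigma)=\int|\sigma_s'|_t\,ds$ for every absolutely continuous curve. So $d_t(x,y)$ is at most the infimum in \eqref{Eq:Dist}.

Conversely, let $\gamma$ be a Lipschitz curve from $x$ to $y$, and let $s$ be as in the proof of Lemma \ref{Lem:Strong}. Apply Lemma \ref{Lem:Finite} at $\gamma_s$. This gives
\begin{multline*}
\int|\sigma_s'|_t\,d\pi_\eps\le(1+\eta)|\gamma_s'|_t+\eta\int|\sigma_s'|\,d\pi_\eps\\
+\sum_i\int|\sigma_s'(f_i)-\gamma_s'(f_i)|\,d\pi_\eps+e^{-Kt}\int_{\{\sigma_s\notin U\}}|\sigma_s'|\,d\pi_\eps.
\end{multline*}
The sum tends to $0$ by Lemma \ref{Lem:Strong}. The last term tends to $0$ by the Cauchy--Schwarz inequality and Lemma \ref{Lem:Plan}(ii), since $\nu_{\eps,\gamma_s}(X\setminus U)\to0$. As $\eta$ is arbitrary,
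$$\limsup_{\eps\to0}\int|\sigma_s'|_t\,d\pi_\eps\le|\gamma_s'|_t.$$
These integrals are at most $e^{-K(t+\eps)}\Lip(\gamma)$. Fatou's lemma and Lemma \ref{Lem:Plan}(iii) therefore yield
$$\limsup_{\eps\to0}\int\ell_t(\sigma)\,d\pi_\eps\le\ell_t(\gamma).$$
By Lemma \ref{Lem:Plan}(i) and Fubini's theorem, $\pi_\eps$-almost every $\sigma$ spends zero time in $\cS$. So the infimum in \eqref{Eq:Dist} is at most $\ell_t(\gamma)$. Every absolutely continuous curve has a Lipschitz reparametrisation, and the proof is complete.
\end{proof}

\section{Regularity of the flow for H\"older metrics}\label{Sec:Reg}

\subsection{The heat kernel embedding}

Let $g$ and $U$ be as in Theorem \ref{Thm:Reg}. We regard $\Phi(x)=p_t(x,\cdot)$ as a map into the Banach space $C(M)$.

\begin{lemma}\label{Lem:Emb}
In every $g$-harmonic chart in $U$, the map $\Phi$ and its derivatives in $t$ are of class $C^{k+2,\alpha}$. At each point of $U$, the covectors $\mathrm d\psi_i$ span the cotangent space, and $\mathrm d\Phi$ is injective.
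\end{lemma}

\begin{proof}
By \cite[Theorem 8.32]{GT}, the local $C^{1,\alpha}$ norms of a function $u$ in $U$ are bounded by $C(\|u\|_\infty+\|\Delta u\|_\infty)$. In a harmonic chart, $\partial_a(\sqrt{\det g}\,g^{ab})=0$ weakly, so $\Delta u=g^{ab}\partial_a\partial_bu$ for $u\in C^2$. On a small ball, solve $g^{ab}\partial_a\partial_bu=-\lambda_i\psi_i$ with boundary values $\psi_i$ \cite[Theorem 6.13]{GT}. The weak maximum principle gives $u=\psi_i$, so $\psi_i\in C^{2,\alpha}$. Iterating the interior Schauder estimates gives, on compact subsets of the chart,
$$\|\psi_i\|_{C^{k+2,\alpha}}\le C(1+\lambda_i)^{k+2}\|\psi_i\|_\infty.$$
By \eqref{Eq:Spec}, the series for $\Phi$ and its derivatives in $t$ converge absolutely in $C^{k+2,\alpha}$.

Suppose that $\mathrm d\psi_i(v)=0$ for all $i$. Let $u$ be smooth and compactly supported in the harmonic chart. Then $\mathrm d(P_\tau u)(v)=0$ for all $\tau>0$. Since $\Delta P_\tau u=P_\tau\Delta u$ is uniformly bounded, the functions $P_\tau u$ are locally bounded in $C^{1,\alpha}$. So they converge to $u$ locally in $C^1$ as $\tau\to0$. Hence $\mathrm du(v)=0$ for all such $u$, and $v=0$. Injectivity follows from $\mathrm d\Phi(v)=\sum_ie^{-\lambda_it}\mathrm d\psi_i(v)\psi_i$.
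\end{proof}

\subsection{The gain of two derivatives}

The last step below is the method of DeTurck and Kazdan \cite{DK}. We give the details, since $g_t$ is at first only $C^{1,\alpha}$ when $k=0$.

\begin{proof}[Proof of Theorem \ref{Thm:Reg}]
Let $W$ be the space of functions in $W^{1,2}(M)$ with mean zero. For $\omega\in C(M)$, the operator $L_\omega=-\divv(\omega\nabla\,\cdot\,):W\to W^*$ depends linearly and boundedly on $\omega$. It is invertible when $\omega>0$, by the Poincar\'e inequality and the Lax--Milgram theorem. Inversion of operators is smooth. So the symmetric bilinear form
$$\cG_\omega(\eta,\eta')=\int_M\eta\,L_\omega^{-1}\eta'\,d\mu_g,\qquad\eta,\eta'\in C(M),$$
depends smoothly on $\omega$ in the open cone of positive functions.

The function $\mathrm d\Phi(v)$ has mean zero, since $\Phi$ has integral one. Therefore \eqref{CE} has the unique solution $L_\Phi^{-1}\mathrm d\Phi(v)$ in $W$, and $g_t$ has the components
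\begin{equation}\label{Eq:Pull}
G_{ij}=\cG_\Phi(\partial_i\Phi,\partial_j\Phi).
\end{equation}
By Lemma \ref{Lem:Emb}, $g_t$ is positive definite and (ii) holds. Harmonic charts are $C^{k+1,\alpha}$, so (i) follows.

By (ii), $g_t$-harmonic coordinates are $C^{k+2,\alpha}$ functions of $g$-harmonic ones. We now work in the former. Then $\Phi$ is still $C^{k+2,\alpha}$, and $G$ is $C^{k+1,\alpha}$. Consider the distributions
$$E_{ijab}=\partial_i\partial_aG_{bj}+\partial_j\partial_bG_{ai}-\partial_i\partial_jG_{ab}-\partial_a\partial_bG_{ij}.$$
If $\Phi$ is smooth, the eight terms containing third derivatives of $\Phi$ cancel in pairs, by \eqref{Eq:Pull}. So $E_{ijab}$ is a smooth function of $(\Phi,\partial\Phi,\partial^2\Phi)$; this is the Gauss equation. By mollification, the same identity holds for $\Phi\in C^2$. Hence $E_{ijab}\in C^{k,\alpha}$.

The coordinates are harmonic, which means that $G^{ab}(\partial_aG_{bj}-\frac12\partial_jG_{ab})=0$. Apply $\partial_i$ and symmetrise in $i$ and $j$. This gives
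$$G^{ab}\big(\partial_i\partial_aG_{bj}+\partial_j\partial_bG_{ai}-\partial_i\partial_jG_{ab}\big)\in C^{k,\alpha}.$$
The products are defined, as each is a $C^1$ function times a derivative of a continuous function. Subtracting $G^{ab}E_{ijab}$, we find that $\partial_a(G^{ab}\partial_bG_{ij})\in C^{k,\alpha}$. The coefficients are $C^{k+1,\alpha}$, so Schauder theory gives $G_{ij}\in C^{k+2,\alpha}$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Proposition \ref{Prop:Sharp}]
(i) Let $g=w(x)(dx^2+dy^2)$, where $w$ is positive, even, periodic, smooth away from $0$, and equal to $1+|x|^{k+\alpha}$ near $0$. The coordinates $x,y$ are $g$-harmonic. The eigenfunctions may be taken of the form $\psi(x)\cos ny$ or $\psi(x)\sin ny$, with $n^2\le C\lambda_i$. So the proof of Lemma \ref{Lem:Emb} shows that all derivatives of $\Phi$ in $y$ and $t$ are $C^{k+2,\alpha}$.

By symmetry, $g_t=a(x)\,dx^2+b(x)\,dy^2$, where $a\in C^{k+1,\alpha}$ and $b\in C^{k+2,\alpha}$ are even. Differentiate \eqref{Eq:Pull} and substitute $\partial_x^2\Phi=w\,\partial_t\Phi-\partial_y^2\Phi$. Modulo $C^{k+1,\alpha}$, we obtain
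$$b''\equiv w\,\partial_tb,\qquad a'\equiv2w\,\cG_\Phi(\partial_t\Phi,\partial_x\Phi).$$
The Gauss curvature of $g_t$ is therefore
$$-\frac{b''}{2ab}+\frac{b'(ab)'}{4a^2b^2}=c_1w+c_2,\qquad c_1,c_2\in C^{k+1,\alpha}.$$
Since $b'(0)=0$, we have $c_1=-\partial_tb/(2ab)$ at $x=0$. Now $b(0)$ is positive and tends to $0$ as $t\to\infty$. So $c_1(0)\ne0$ for some $t$, and by scaling $g$ we may prescribe this time. The curvature is then not $C^{k,\beta}$ near $x=0$.

With arclength in place of $x$, the metric $g_t$ is $C^{k+2,\alpha}$. A local isometry onto a $C^{k+2,\beta}$ metric would be $C^{k+3}$ by \cite{CH}, and would make the curvature $C^{k,\beta}$. This is a contradiction.

(ii) Let $z$ be a smooth complex coordinate. Near $z=0$, put
$$\zeta=z+z^{k+1}\log\log(1/|z|),\qquad b=\zeta_{\bar z}/\zeta_z.$$
The derivatives of order $j$ of $\zeta_{\bar z}$ are $o(|z|^{k-j})$, and those of $1/\zeta_z$ are $O(|z|^{-j})$. Hence $b\in C^k$ and $b(0)=0$. Let $g$ equal $|dz+b\,d\bar z|^2=|\zeta_z|^{-2}|d\zeta|^2$ near $0$ and be smooth elsewhere. Then $g\in C^k$. The $C^k$ chart $\zeta$ is conformal, and hence harmonic. By Theorem \ref{Thm:Reg}(ii), the Christoffel symbols $\tilde\Gamma$ of $g_t$ in this chart are $C^{k-1}$.

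Let $\Gamma$ be the symbols of $g_t$ in the chart $z$. In real components, for $z\ne0$,
$$\partial_i\partial_j\zeta^a=\Gamma_{ij}^l\,\partial_l\zeta^a-(\tilde\Gamma^a_{ce}\circ\zeta)\,\partial_i\zeta^c\,\partial_j\zeta^e.$$
If $g_t$ were $C^{k-1,1}$ in the chart $z$, the derivatives of $\zeta$ of order $k+1$ would be bounded near $0$. But $\partial_z^{k+1}\zeta=(k+1)!\log\log(1/|z|)+o(1)$.
\end{proof}

\subsection{Correspondence with the flow for $\RCD$ spaces}\label{Sec:Ident}

\begin{proof}[Proof of Corollary \ref{Cor:Rough}]
Write $X$ for the space $(M,d_g,\mu_g)$. Call $x$ \emph{good} if every $f\in\cA$ is differentiable at $x$ with $|\mathrm df(x)|_g=\lip f(x)$, and these differentials fill $T_x^*M$.

By Rademacher's theorem and Lemma \ref{Lem:Leb}, at almost every $x$ the first condition holds for all $f\in\cA_0$. It then holds on $\cA$ by density. Let $u$ be a smooth embedding of $M$ into a Euclidean space. Then $P_\tau u\to u$ in $W^{1,2}$, so $\mathrm dP_\tau u\to\mathrm du$ almost everywhere along a sequence $\tau\to0$. Hence almost every point is good.

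If $g$ is H\"older continuous near $x$, then each $f\in\cA$ is $C^1$ near $x$, because $\Delta f$ is bounded. Lemmas \ref{Lem:Leb} and \ref{Lem:Emb} show that $x$ is good. Let $M_0$ be a Borel set of good points that has full measure and contains all points of this last kind.

At a good point, $v\mapsto(f\mapsto\mathrm df(v))$ is an isometry of $(T_xM,g)$ onto $T_xX$. It takes ordinary velocities to those of Proposition \ref{Prop:Vel}. The tensor $g_t$ is measurable by \eqref{Eq:Var}. Where $g$ is H\"older continuous, $\mathrm d(P_tf)(v)=\int f\,\mathrm d\Phi(v)\,d\mu_g$, so the two meanings of \eqref{CE} agree. Now apply Theorem \ref{Thm:Main}(iii).
\end{proof}

\section{Collapse and discontinuity of the flow}\label{Sec:Disc}

We start from a compact variant of the collapsing warped products of Pan and Wei \cite{PW}, whose limits contain a circle of infinite length. We add oscillations at all scales near this circle. The heat kernel does not see them along the circle itself, but they make all nearby rectifiable curves long for $\ell_t$. We make no attempt to keep the dimension small.

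\subsection{The metrics}

Let $q=260$, $l=276$ and $M=S^{q+1}\times S^l\times S^3\times S^1$. Let $r\in[0,\pi]$ be the polar distance on $S^{q+1}$, and let $v\in\R/2\pi\mathbb Z$ be the coordinate on $S^1$. For $0<\delta\le1/20$, put
$$\rho=(\sin^2r+\delta^2)^{1/2},\qquad L=\partial_r^2+q\cot r\,\partial_r+\rho^{22}\partial_v^2.$$
With $\lambda=2(q+2)$ and $\kappa=q+1+(q+2)\delta^2\in[261,262]$, we have
\begin{equation}\label{Eq:L}
L\cos r=-(q+1)\cos r,\qquad(L+\lambda)\rho^2=2\kappa.
\end{equation}
Fix $\chi\in C_c^\infty((1/2,4))$ with $\chi=1$ on $[1,2]$. Let $w$ be the series
\begin{equation}\label{Eq:w}
\sum_{n\ge0}4^{-n}\chi(2^n\rho)\cos(2^{12n}v),
\end{equation}
or one of its partial sums. For a small constant $\eps>0$, define $u$ by
$$e^{2u}=\frac{1+\eps w/\rho^2}{1+\eps(L+\lambda)w/(2\kappa)}.$$
Our metric is
\begin{equation}\label{Eq:g}
g=dr^2+\rho^{-22}dv^2+F_1^2g_{S^q}+F_2^2g_{S^l}+F_3^2g_{S^3},
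\end{equation}
where
$$F_1=(\delta/\rho)^{1/2}\sin r,\qquad F_2=(\delta\rho)^{1/2}e^{-3u/l},\qquad F_3=\Big(\frac3{2\kappa}\Big)^{1/2}\rho\,e^u.$$
It is smooth on $M$, because $\delta/\rho$ is a smooth function of $\sin^2r$ that equals $1$ at the poles. Its volume density $\rho^{-11}F_1^qF_2^lF_3^3$ is a constant multiple of $\sin^qr$. So the normalised volume is that of the product of round metrics, and $\Delta=L$ on functions of $(r,v)$. Below, constants do not depend on $\delta$ or on the choice of partial sum.

\begin{lemma}\label{Lem:Ric}
There are $\eps>0$ and $K\in\R$ such that all the metrics \eqref{Eq:g} are defined and satisfy $\Ric\ge Kg$. Their distances satisfy $d\le Cd_*^{1/12}$, where $d_*$ is the distance of the product of round metrics.
\end{lemma}

\begin{proof}
Say that $F(\rho,v)$ has order $a$ if $|\partial_\rho^i\partial_v^jF|\le C_{ij}\rho^{a-i-12j}$ for all $i,j$. Then $w$ has order $2$. On functions of $(\rho,v)$ we have $L=(\partial_r\rho)^2\partial_\rho^2+(L\rho)\partial_\rho+\rho^{22}\partial_v^2$, where
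$$(\partial_r\rho)^2=(1-\delta^2/\rho^2)(1+\delta^2-\rho^2),\qquad\rho L\rho=\kappa-(q+2)\rho^2-(\partial_r\rho)^2.$$
These two functions have order $0$, since $\delta\le\rho\le2$. So $L$ lowers the order by $2$. For small $\eps$ it follows that $u$ is defined, and
\begin{equation}\label{Eq:u}
|u|+\rho|\nabla u|+\rho^2|Lu|\le C\eps.
\end{equation}

The metric is a multiply warped product over the base $dr^2+\rho^{-22}dv^2$, with fibres of dimensions $(n_1,n_2,n_3)=(q,l,3)$. Its Ricci tensor is block diagonal. On the base, and on unit vectors of the $i$-th fibre, it equals respectively
\begin{equation}\label{Eq:Ric}
\Ric_{\rm base}-\nabla^2\sum_in_i\log F_i-\sum_in_i(\mathrm d\log F_i)^2,\qquad\frac{n_i-1}{F_i^2}-L\log F_i.
\end{equation}

First let $\eps=0$. Then $S^1$ is one more warped factor, and the Ricci tensor is diagonal. Put $\theta=\sin^2r/\rho^2\in[0,1]$, so that $\partial_r\log\rho=\theta\cot r$. We find
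\begin{align*}
\Ric(\partial_r,\partial_r)&=\frac q{\sin^2r}-\cot^2r\,\Big[q\Big(1-\frac\theta2\Big)^2+\Big(\frac l4+3+121\Big)\theta^2\Big]\\
&=\frac{260}{\sin^2r}-\cot^2r\,\big[260-260\theta+258\theta^2\big]\ge\frac{2\theta}{\sin^2r}=\frac2{\rho^2}.
\end{align*}
By \eqref{Eq:L}, $(\kappa-2)\rho^{-2}-(q+2)\le L\log\rho\le\kappa\rho^{-2}$. Also $L\log\sin r=(q-1)/\sin^2r-q$. Using $\rho\ge\delta$, we see that the Ricci curvatures along $S^1$, $S^q$, $S^l$ and $S^3$ are at least
$$11L\log\rho,\qquad q+\tfrac12L\log\rho,\qquad(l-1-\kappa/2)\rho^{-2},\qquad(\kappa/3)\rho^{-2}.$$
Thus $\Ric\ge(2\rho^{-2}-C)g$ when $\eps=0$.

For $\eps>0$, the base metric, $F_1$ and $\sum n_i\log F_i$ are unchanged. By \eqref{Eq:u}, the first expression in \eqref{Eq:Ric} changes by $O(\eps\rho^{-2})$. In the second, the positive term is multiplied by $1+O(\eps)$, and the other term changes by $O(\eps\rho^{-2})$. So $\Ric\ge((2-C\eps)\rho^{-2}-C)g$, and we fix $\eps$ small.

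On each slice $\{v=\text{const}\}$, the metric is at most a constant times the round one. To change $v$ by $\tau\le\pi$, move radially to a point where $\rho\ge(\tau/\pi)^{1/12}$, then along $S^1$, and then back. This costs $O(\tau^{1/12})$.
\end{proof}

Fix a circle $c(v)$ in $\{r=0\}$ along which only $v$ varies. We write $|v-v'|$ for the distance in $\R/2\pi\mathbb Z$.

\subsection{A lower bound for the full series}

\begin{lemma}\label{Lem:Len}
Let $w$ be the full series \eqref{Eq:w}. Let $(\rho_s,v_s)$, $0\le s\le1$, be a continuous curve in $(0,2]\times\R$, and let $\Lambda$ be the sum of the total variations of $\rho^2$ and $w$ along it. Then $|v_1-v_0|\le C(\rho_0^2+\Lambda)^6$.
\end{lemma}

\begin{proof}
Consider a subarc that starts where $\rho=\rho_*$ and along which $v$ changes by $\pm2\pi(2\rho_*)^{12}$. Choose $n\ge0$ with $1\le2^n\rho_*\le2$. Only the terms $n-1$, $n$ and $n+1$ can contribute to $w(\rho_*,\cdot)$, so $v$ runs through a full period of this function. One of its cosine coefficients is $4^{-n}$, so its oscillation is at least $4^{-n}\ge\rho_*^2/4$. Moreover, $|w(\rho,v)-w(\rho_*,v)|\le C|\rho^2-\rho_*^2|$. The subarc therefore contributes at least $\rho_*^2/C$ to $\Lambda$.

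Cut the curve into consecutive subarcs of this kind, followed by one with a smaller change of $v$. There are finitely many, since $\rho$ has a positive minimum on the curve. Their initial values $\rho_{(i)}$ satisfy $\sum_i\rho_{(i)}^2\le C(\rho_0^2+\Lambda)$. Hence
\[
|v_1-v_0|\le C\sum_i\rho_{(i)}^{12}\le C(\rho_0^2+\Lambda)^6.\qedhere
\]
\end{proof}

Let $Y_1,\dots,Y_4$ be the coordinate functions on $S^3$, and let $f=\rho^2+\eps w>0$. We chose $u$ so that $(L+\lambda)f=3f/F_3^2$. Thus each $fY_i$ is an eigenfunction of $\Delta$ with eigenvalue $-\lambda$. By \eqref{Eq:L}, $\cos r$ is an eigenfunction too. All five have uniformly bounded Lipschitz constants.

For any Lipschitz function $\psi$, we have $|P_t\psi(x)-P_t\psi(y)|\le\Lip(\psi)W_2(\nu_{t,x},\nu_{t,y})$. Apply this to the five eigenfunctions. Since $f$ is the Euclidean norm of $(fY_i)_i$ and $\rho^2=1+\delta^2-\cos^2r$, we obtain
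\begin{equation}\label{Eq:Chord}
|\rho(x)^2-\rho(y)^2|+|w(x)-w(y)|\le C_tW_2(\nu_{t,x},\nu_{t,y}).
\end{equation}
So $\Lambda\le C_t\ell_t(\gamma)$ along every curve $\gamma$. For the full series, Lemma \ref{Lem:Len} now gives
\begin{equation}\label{Eq:Low}
|v-v'|\le C_t\big(\delta^2+d_t(c(v),c(v'))\big)^6.
\end{equation}

\subsection{An upper bound for partial sums}

\begin{lemma}\label{Lem:Up}
For each $j\ge3$ there is $\delta_j\le2^{-j-2}$ with the following property. If $\delta=\delta_j$ and $w$ is the sum of the terms $n\le j$ in \eqref{Eq:w}, then $|\partial_v|_t\le C_t$ along $c$ for $1/j\le t\le j$. The constant $C_t$ does not depend on $j$.
\end{lemma}

\begin{proof}
We use the normalised volume. By Lemma \ref{Lem:Ric} and the Li--Yau bounds \cite{LY}, we have $C_t^{-1}\le p_\tau\le C_t$ for $t/2\le\tau\le2t$. Let $x$ lie on $c$, and let $h$ be Lipschitz with $\|h\|_{t,x}\le1$. Then $\|\nabla h\|_2\le C_t$, and $|\nabla P_\tau h|\le C_t$ by (H3). Put $z_\tau=\partial_vP_\tau h$. By \eqref{Eq:Var}, we must bound $z_t(x)$. The function $|\partial_v|=\rho^{-11}$ is bounded in $L^2$, since $q>22$. Hence $\|z_\tau\|_2\le C_t$.

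The group $SO(q+1)\times SO(l+1)\times SO(4)$ acts by isometries that preserve $\partial_v$. Let $\bar h$ be the average of $h$ under this group. On invariant functions the heat semigroup is generated by $L$, so it commutes with translations in $v$. The mean of $z_t$ over the orbit of $x$ is therefore $P_t(\partial_v\bar h)(x)$. Its absolute value is at most $C_t\|\rho^{-11}\|_2\|\nabla h\|_2\le C_t$.

If $\delta\le2^{-j-2}$, the ball of radius $2^{-j-2}$ about $x$ lies in $\{\rho<2^{-j-1}\}$. There $w=0$ and $\partial_v$ is a Killing field, so $z_\tau$ solves the heat equation. By the Bishop--Gromov inequality, small balls have normalised volume bounded below in terms of their radius alone. The parabolic mean value and H\"older estimates under a lower Ricci bound \cite{SC} now give
$$|z_t(x)-z_t(y)|\le C(t,j)\,d(x,y)^\beta\qquad\text{for }d(x,y)\le2^{-j-4}.$$
Here $\beta>0$ and $C(t,j)$ are independent of $\delta$ and $h$, and $C(t,j)$ is locally bounded in $t$. The orbit of $x$ has diameter $O(\delta)$. So we can choose $\delta_j$ such that $z_t$ oscillates by at most $1$ on this orbit whenever $1/j\le t\le j$.
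\end{proof}

\subsection{The two limits}

\begin{proof}[Proof of Theorem \ref{Thm:Disc}]
Take $\delta=\delta_j$. Let $g^j$ be the metric \eqref{Eq:g} for the full series, and $\bar g^j$ the metric for the terms $n\le j$. Denote their distances by $d^j$ and $\bar d^j$. The curvature and diameter bounds are given by Lemma \ref{Lem:Ric}.

(i) Put $R=2^{1-j}$. The two metrics agree on $\{\rho\ge R\}$, and every point is within distance $O(R)$ of this set. Consider a curve with endpoints in this set that enters $\{\rho<R\}$. Project it to the base, and push it radially into $\{\rho\ge R\}$. Neither step increases length, since $\rho^{-22}$ decreases in $\rho$. Lift the result with constant sphere coordinates, and correct these coordinates at one point where $\rho=R$. There the three spheres have radii $O(R)$. This shows that $|d^j-\bar d^j|\le CR$.

By Lemma \ref{Lem:Ric} and the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which $d^j$ and $\bar d^j$ converge uniformly to one pseudo-distance $d$. All the normalised volumes coincide. So (i) holds, with $X$ the metric quotient of $(M,d)$.

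(ii) The evolved distances are at most $e^{-Kt}Cd_*^{1/12}$. So they too are precompact for uniform convergence, and each Gromov--Hausdorff limit point is the metric quotient of a uniform limit.

Let $D$ be such a limit for $g^j_t$. By \eqref{Eq:Low}, $|v-v'|\le C_tD(c(v),c(v'))^6$. Hence the circle $c$ has positive $6$-dimensional Hausdorff measure.

Let $\bar D$ be such a limit for $\bar g_t^j$. Then $\bar D\le e^{-Kt}d$. On $\{0<r<\pi\}$ the factors $S^q$ and $S^l$ collapse, so this part of the quotient is a locally Lipschitz image of $(0,\pi)\times S^1\times S^3$. On $\{r=0\}$ the factor $S^3$ collapses as well, and only the circle $c$ remains. By Lemma \ref{Lem:Up}, $\bar D(c(v),c(v'))\le C_t|v-v'|$. The same holds on $\{r=\pi\}$ by symmetry. The quotient thus has dimension at most $5$.

(iii) Under the convergence in (i), heat kernel measures based at converging points converge in $W_2$ \cite{GMS}. The sequence $\bar g^j$ shows that $W_2(\nu_{t,c(v)},\nu_{t,c(v')})\le C_t|v-v'|$ on $X$. Hence
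$$\hat d_t(c(v),c(v'))\le C_t|v-v'|.$$

The inequalities $|r(x)-r(y)|\le d(x,y)$ and
$$|v(x)-v(y)|\le\big(\rho(x)+d(x,y)\big)^{11}d(x,y)$$
hold for the metrics \eqref{Eq:g}. They pass to the limit with $\rho=\sin r$, so $r$ and $v$ are defined on $X$. The sequence $g^j$ shows that \eqref{Eq:Chord} holds on $X$, where $w$ is the full series, extended by $0$ to $\{\rho=0\}$.

Let $\gamma$ be a $d$-Lipschitz curve from $c(v)$ to $c(v')$. A real lift of its $v$-coordinate is Lipschitz, and has derivative zero almost everywhere on $\{\rho\circ\gamma=0\}$. Let $I$ be a component of $\{\rho\circ\gamma>0\}$. Apply Lemma \ref{Lem:Len} and \eqref{Eq:Chord} to compact intervals that exhaust $I$. Since $\rho$ vanishes at the ends of $I$, the change of the lift on $I$ is at most $C_t\ell_t(\gamma|_I)^6$. Summing over $I$ gives $|v-v'|\le C_t\ell_t(\gamma)^6$. Therefore
$$d_t(c(v),c(v'))\ge C_t^{-1}|v-v'|^{1/6}.$$
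For $v'$ close to but different from $v$, this exceeds $\hat d_t(c(v),c(v'))$.
\end{proof}

\setlength{\parskip}{0pt}

\end{document}
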